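\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\der}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathcal P_\Lambda}
\title{Convergence to self-similarity for coagulation equations with injection in the non-local regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Smoluchowski's coagulation equation with a constant source of small clusters. The kernel is homogeneous and behaves like $x^{\gamma+\lambda}y^{-\lambda}$ for $y\ll x$, where $\gamma>-1$, $\gamma+\lambda<1$ and $\gamma+2\lambda>1$, so that there is no stationary state. Cristian, Ferreira, Franco and Vel\'azquez formally derived a coagulation equation with non-local transport for the large clusters, constructed self-similar solutions of it, and predicted that these govern the long-time behavior. We prove, for all such kernels, that the rescaled solutions are precompact and that every limit solves the equation with transport. We then prove that the self-similar profile is unique and attracts all solutions in two cases. The first is the family of diffusive kernels $(x^{\gamma+\lambda}+y^{\gamma+\lambda})(x^{-\lambda}+y^{-\lambda})$, in the whole sector $\gamma+\lambda\le 1/3$. The second is that of general smooth kernels with $\gamma$ close to $-1$. No smallness is required of the data.
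\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Aim of the paper}

This paper concerns the behavior as $t\to\infty$ of the solutions of
\begin{equation}\label{eq:main}
\partial_tf(t,x)=\mathbb K[f](t,x)+\eta(x),
\end{equation}
where
\[
\mathbb K[f](x)=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,\der y-f(x)\int_0^\infty K(x,y)f(y)\,\der y .
\]
Here $f(t,x)$ is the concentration of clusters of size $x$, and $\eta\ge0$ is a source of small clusters. Such equations describe aerosols fed by a vapor \cite{Fri} and islands in epitaxial growth \cite{KMR}.

Throughout, the kernel $K$ is continuous, positive and symmetric on $(0,\infty)^2$, and
\begin{equation}\label{eq:kernel}
K(\theta x,\theta y)=\theta^\gamma K(x,y)\quad(\theta>0),\qquad
\lim_{y/x\to0}\frac{K(x,y)}{x^{\gamma+\lambda}y^{-\lambda}}=c_*\in(0,\infty).
\end{equation}

The quantity $\gamma+2\lambda$ separates two regimes. Stationary solutions of \eqref{eq:main} exist if $\gamma+2\lambda<1$ and do not exist otherwise. This was found formally in \cite{Hay} and proved in \cite{FLNV}; see also \cite{Lau20}. In the first, local, regime, self-similar solutions carrying a constant flux from the origin were constructed in \cite{FFV}. We work in the non-local regime, with exponents
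\begin{equation}\label{eq:range}
\gamma>-1,\qquad \gamma+\lambda<1,\qquad \gamma+2\lambda>1 .
\end{equation}

For this range, Cristian, Ferreira, Franco and Vel\'azquez \cite{CFFV} argued by formal asymptotics that the injected clusters are captured almost at once by much larger ones. If mass is injected at unit rate, the distribution of large clusters should then solve
\begin{equation}\label{eq:outer}
\partial_tF+\frac{\partial_x(x^{\gamma+\lambda}F)}{\int_0^\infty y^{\gamma+\lambda}F(t,y)\,\der y}=\mathbb K[F].
\end{equation}
They proved that \eqref{eq:outer} has solutions of the form
\begin{equation}\label{eq:ss}
F_\Phi(t,x)=t^{-\frac{3+\gamma}{1-\gamma}}\,\Phi\big(x\,t^{-\frac2{1-\gamma}}\big),
\end{equation}
and that the profile $\Phi$ vanishes near the origin. They also proved that, for $\gamma+2\lambda>1$, there are no such solutions if $\gamma\le-1$. Their work leaves three questions open. Does \eqref{eq:outer} really describe the solutions of \eqref{eq:main}? Is the profile unique? Does it attract the solutions of \eqref{eq:main}?

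Assuming \eqref{eq:kernel} and \eqref{eq:range}, we prove the following.
\begin{itemize}
\item For every kernel, the rescalings of a solution of \eqref{eq:main} are precompact, and all their limits solve \eqref{eq:outer}. The concentration of clusters of size of order one obeys the depletion law predicted in \cite{CFFV}.
\item For the diffusive kernels
\begin{equation}\label{eq:diff}
K(x,y)=k\,(x^{\gamma+\lambda}+y^{\gamma+\lambda})(x^{-\lambda}+y^{-\lambda}),\qquad k>0,
\end{equation}
the profile is unique and attracts every solution, for all exponents in \eqref{eq:range} with $\gamma+\lambda\le1/3$.
\item The same holds for general smooth kernels and any value of $\gamma+\lambda\in(0,1)$, provided $\gamma$ is close enough to $-1$.
\end{itemize}

For $\gamma+\lambda=1/3$, the kernel \eqref{eq:diff} is Smoluchowski's rate $4\pi(R_x+R_y)(D_x+D_y)$ for compact clusters in three dimensions with diffusivity $D_x\propto x^{-\lambda}$. For this family \eqref{eq:range} reads $2/3<\lambda<4/3$, and we cover the entire interval.

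We do not prove convergence in all of \eqref{eq:range}. In particular, the free molecular kernel ($\gamma=1/6$, $\lambda=1/2$) is covered by the first statement only.

Convergence to self-similarity for coagulation equations is known for the solvable kernels \cite{MP,CLT}, for bounded perturbations of the constant kernel \cite{CT}, and for an addition model with input of monomers \cite{CRW}. We know of no earlier convergence theorem for any kernel in the range \eqref{eq:range}.

In the physical literature, the splitting of the distribution into a depleted layer of small clusters and a self-similar bulk was found by Krapivsky and Connaughton \cite{KC}, formally and numerically, for $\gamma=0$. Formal asymptotics for $\gamma\le-1$ can be found in \cite{KMR,FFLNV}. When large clusters are removed, non-local kernels can produce persistent oscillations \cite{Ball}, so convergence is not to be taken for granted.

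\subsection{Notation and plan of the paper}

We set
\[
a=\gamma+\lambda,\qquad\delta=1-a,\qquad\eps=\frac{1+\gamma}2,\qquad r_0=\frac{\eps}{1-\eps},\qquad L(t)=t^{\frac1{1-\eps}}=t^{\frac2{1-\gamma}}.
\]
Condition \eqref{eq:range} is equivalent to $0<\eps<a<1$, and it implies $\lambda>\delta>0$. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The positive constants $c$ and $C$ may change from line to line. By \eqref{eq:kernel},
\begin{equation}\label{eq:Kbound}
K(x,y)\approx x^ay^{-\lambda}\qquad\text{for }y\le2x .
\end{equation}
For a measure $\mu$ we write $\la\mu,\varphi\ra=\int\varphi\,\der\mu$ and $M_\nu(\mu)=\la\mu,x^\nu\ra$. We also put
\[
\Delta\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y),\qquad Q(\varphi,\mu)=\frac12\iint K\,\Delta\varphi\,\mu(\der x)\mu(\der y).
\]
The set of non-negative Radon measures on an interval $J$ is $\mathcal M_+(J)$.

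Section~\ref{sec:formal} recalls the formal picture. The results are stated in Section~\ref{sec:main}, and their proofs are outlined in Section~\ref{sec:ideas}. Section~\ref{sec:limit} derives \eqref{eq:outer}. Section~\ref{sec:unique} proves a uniqueness criterion for \eqref{eq:outer}, which is verified in Section~\ref{sec:verify}.

\section{Formal description of the long-time behavior}\label{sec:formal}

This section summarizes the heuristics of \cite{CFFV} and is not used in the proofs.

Suppose that $M_a(f)$ is large and is carried by clusters of size $L\gg1$. A cluster of size $y\approx1$ is then captured at the rate $c_*y^{-\lambda}M_a$, so that
\[
f(t,y)\simeq\frac{y^\lambda\eta(y)}{c_*M_a}.
\]
The captured mass is shared among the large clusters in proportion to $x^a$. They therefore grow with velocity $x^a/M_a$, which is the transport term in \eqref{eq:outer}. There are about $t/L$ large clusters, and they collide with each other at a rate of order $tL^{\gamma-1}$. Equating this rate with $1/t$ gives $L=L(t)$ and $M_a\approx L^{a-\eps}$. The assumption that $M_a$ is large is thus consistent when $\gamma+2\lambda>1$.

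Two mechanisms compete in \eqref{eq:outer}. Transport increases $x^\delta$ at the same rate for all clusters, which narrows the distribution, while collisions broaden it. In a self-similar solution the mean size grows like $t^{1+r_0}$, where the exponent $1$ is due to transport and $r_0$ to collisions. Our convergence proof uses the narrowing effect and needs $r_0$ to be moderate. In the sector $a\le1/3$ it takes all values in $(0,1/2)$.

\section{Setting and main results}\label{sec:main}

We fix $\eta\in\mathcal M_+([1,\infty))$ with $M_1(\eta)=1$ and $M_2(\eta)<\infty$. The discrete equation is included, by taking measures supported on the integers. Weak formulations are understood in time-integrated form.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:main} is a vaguely continuous map $f:[0,\infty)\to\mathcal M_+([1,\infty))$ such that $M_2(f(t))$ is locally bounded and
\begin{equation}\label{eq:weak}
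\frac{\der}{\der t}\la f,\varphi\ra=Q(\varphi,f)+\la\eta,\varphi\ra\qquad\text{for all }\varphi\in C_c([1,\infty)).
\end{equation}
\end{definition}

\begin{remark}
On $[1,\infty)^2$ we have $K\lesssim(x+y)^a$, so the existence of solutions for data with finite second moment is classical; see \cite{Dub,EM}. By dominated convergence, \eqref{eq:weak} holds for all continuous $\varphi=O(x^{2-a})$. In particular, $M_1(f(t))=M_1(f(0))+t$.
\end{remark}

\begin{definition}\label{def:outer}
An outer solution is a vaguely continuous map $F:(0,\infty)\to\mathcal M_+((0,\infty))$ with the following properties. There are $c,C>0$ such that, for all $t>0$,
\[
M_1(F(t))=t,\qquad M_{2-a}(F(t))\le CL(t)^{2-a-\eps},\qquad F\big(t,(0,cL(t))\big)=0 .
\]
Moreover, for all $\varphi\in C_c^1((0,\infty))$,
\begin{equation}\label{eq:weakouter}
\frac{\der}{\der t}\la F,\varphi\ra=\frac{\la F,x^a\varphi'\ra}{M_a(F)}+Q(\varphi,F).
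\end{equation}
\end{definition}

For an outer solution, $M_a(F(t))$ is continuous and comparable to $L(t)^{a-\eps}$. Also, \eqref{eq:weakouter} extends to all $C^1$ functions with bounded derivative.

As in \cite[Definition 3.1]{CFFV}, a \emph{self-similar profile} is a measure $\Phi\in\mathcal M_+((0,\infty))$ such that $0<M_a(\Phi)<\infty$, $\int_{(0,1)}x^{1-\lambda}\Phi(\der x)<\infty$ and
\[
\Big\la\Phi,\Big(\frac x{1-\eps}-\frac{x^a}{M_a(\Phi)}\Big)\varphi'-r_0\varphi\Big\ra=Q(\varphi,\Phi)\qquad\text{for all }\varphi\in C^1_c((0,\infty)).
\]
We use the following facts from \cite[Theorems 3.3 and 6.1]{CFFV}. \emph{Under \eqref{eq:kernel} and \eqref{eq:range} a self-similar profile exists. Every profile vanishes near the origin and has a finite exponential moment.} The test function $\varphi=x$ then gives $M_1(\Phi)=1$. Hence the family $F_\Phi$ in \eqref{eq:ss} is an outer solution.

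For a solution $f$ of \eqref{eq:main} and $R\ge1$, define the rescaled solution $F^R$ by
\[
\la F^R(t),\varphi\ra=L(R)^\eps\int\varphi\Big(\frac x{L(R)}\Big)f(Rt,\der x).
\]
Let $\mathcal X$ be the set of continuous functions on $(0,\infty)$ with $|\varphi(x)|\lesssim x^a+x$.

\begin{theorem}[Scaling limit]\label{thm:limit}
Assume \eqref{eq:kernel} and \eqref{eq:range}, and let $f$ be a solution of \eqref{eq:main}.
\begin{enumerate}
\item Every sequence $R_n\to\infty$ has a subsequence for which there is an outer solution $F$ such that $\la F^{R_n}(t),\varphi\ra\to\la F(t),\varphi\ra$ for all $\varphi\in\mathcal X$, locally uniformly in $t>0$.
\item We have $M_a(f(t))\approx t^{\frac{\gamma+2\lambda-1}{1-\gamma}}$ for $t\ge1$. As $t\to\infty$,
\[
c_*M_a(f(t))\,f(t)\to x^\lambda\eta\qquad\text{in total variation on bounded sets.}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness of the profile and convergence]\label{thm:conv}
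Assume \eqref{eq:kernel}, \eqref{eq:range} and one of the following conditions.
\begin{enumerate}
\item[(i)] The kernel is given by \eqref{eq:diff}, and $\gamma+\lambda\le1/3$.
\item[(ii)] The kernel is of class $C^2$ and satisfies, for some $C_0\ge1$,
\begin{equation}\label{eq:smooth}
\frac1{C_0}\le\frac{K(x,y)}{x^ay^{-\lambda}+x^{-\lambda}y^a}\le C_0,\qquad|x\partial_xK|+|x^2\partial_x^2K|\le C_0K .
\end{equation}
Moreover $\eps<\eps_0$, where $\eps_0>0$ depends only on $a$ and $C_0$.
\end{enumerate}
Then there is exactly one self-similar profile $\Phi$, and $F_\Phi$ is the only outer solution. As $t\to\infty$, every solution $f$ of \eqref{eq:main} satisfies
\begin{equation}\label{eq:conv}
t^{\frac{1+\gamma}{1-\gamma}}\int\varphi\big(x\,t^{-\frac2{1-\gamma}}\big)f(t,\der x)\to\la\Phi,\varphi\ra\qquad\text{for all }\varphi\in\mathcal X,
\end{equation}
and, in total variation on bounded sets,
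\begin{equation}\label{eq:convinner}
t^{\frac{\gamma+2\lambda-1}{1-\gamma}}f(t)\to\frac{x^\lambda\eta}{c_*M_{\gamma+\lambda}(\Phi)} .
\end{equation}
\end{theorem}

\begin{remark}
Case (ii) includes the model kernel $x^{\gamma+\lambda}y^{-\lambda}+x^{-\lambda}y^{\gamma+\lambda}$. An example of case (i) is $K=(x^{1/3}+y^{1/3})(x^{-1}+y^{-1})$. For this kernel the typical size grows like $t^{6/5}$, and the concentration of the injected clusters decays like $t^{-1/5}$. Both cases follow from one explicit criterion, Theorem~\ref{thm:criterion}.
\end{remark}

\section{Main ideas of the proofs}\label{sec:ideas}

The proof of Theorem~\ref{thm:limit} has three steps.
\begin{enumerate}
\item The mass below size $Z$ is $O(Z^{1-\eps})$, uniformly in time. This is a time-dependent counterpart of the flux estimates in \cite{FLNV,FFV}.
\item The moment $M_{2-a}$ is $O(L^{2-a-\eps})$. The choice of this moment, and its combination with the Cauchy--Schwarz inequality, are taken from \cite{CFFV}, where they are applied to \eqref{eq:outer}. For \eqref{eq:main} the transport term is not yet available, and we replace it by the mass flux through an intermediate size.
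\item After rescaling, the small clusters leave a defect measure at $x=0$. Mass balance identifies this measure and produces the transport term. As in \cite[Section 6]{CFFV}, the gap near the origin comes from $y^{1-\lambda}\gg y^a$ for small $y$.
\end{enumerate}

It then remains to show that $F_\Phi$ is the only outer solution. We proceed as follows.
\begin{enumerate}
\item We split an outer solution into a shape, which is a probability measure with fixed mean, and a scalar collision intensity. All shapes have an explicit minimal size.
\item We measure the distance between two shapes by a weighted $L^1$ norm of the second primitive of their difference. This is a metric of Zolotarev type \cite{Zol}. Weighted $L^1$ estimates for primitives were used for coagulation equations in \cite{FL,Lau18}.
\item Shape and intensity are coupled, and the coupling must be estimated sharply to reach the whole sector $a\le1/3$. The profile equation gives the coupling term a sign (see \eqref{eq:sign}), and this leads to a Lyapunov functional.
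\item The functional is bounded and decays exponentially in $\log t$ on the whole real line, so it vanishes.
\end{enumerate}

\section{The scaling limit}\label{sec:limit}

In this section $f$ is a solution of \eqref{eq:main}. Constants may depend on $K$, $\eta$ and $f$.

\subsection{Moment estimates}

For $Z>0$ put
\[
g_Z(x)=\big(1-(x/Z)^\delta\big)_+,\qquad\chi_Z=xg_Z,\qquad Y_Z=\la f,\chi_Z\ra,\qquad D_Z=-Q(\chi_Z,f).
\]
We have
\[
-\Delta\chi_Z=x\big(g_Z(x)-g_Z(x+y)\big)+y\big(g_Z(y)-g_Z(x+y)\big),
\]
and both terms are non-negative. Let $y\le x$. If $x+y\le Z$, the first term is at least $\delta2^{\delta-1}y(x/Z)^\delta$. If $x+y\ge Z$, the second term equals $yg_Z(y)$. Hence, for $y\le x$,
\begin{equation}\label{eq:chi}
-\Delta\chi_Z\gtrsim yg_Z(y)(x/Z)^\delta\quad\text{if }x\le Z,\qquad-\Delta\chi_Z=yg_Z(y)\quad\text{if }x\ge Z .
\end{equation}
Moreover, \eqref{eq:weak} gives
\begin{equation}\label{eq:YD}
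Y_Z'+D_Z\le1 .
\end{equation}

\begin{lemma}[Mass at small sizes]\label{lem:small}
For $t\ge1$ and $Z>0$ we have $\int_{x\le Z}xf(t,\der x)\lesssim Z^{1-\eps}$.
\end{lemma}

\begin{proof}
For $y\le x\le Z$ we have $K\gtrsim x^\gamma$. Since $\gamma+\delta-1=-\lambda<0$, \eqref{eq:chi} gives
\[
-K\Delta\chi_Z\gtrsim Z^{\gamma-1}\chi_Z(x)\chi_Z(y).
\]
Thus $Y_Z'\le1-cZ^{\gamma-1}Y_Z^2$, and therefore $Y_Z(t)\lesssim Z^{1-\eps}+Z^{2(1-\eps)}/t$. As $x\lesssim\chi_{2Z}(x)$ for $x\le Z$, the claim follows for $Z\le L(t)$. For $Z\ge L(t)$ it follows from $M_1\lesssim t$.
\end{proof}

\begin{lemma}[Mass at large sizes]\label{lem:large}
For $t\ge1$ we have $M_{2-a}(f(t))\lesssim L(t)^{2-a-\eps}$.
\end{lemma}

\begin{proof}
Write $M=M_{2-a}=M_{1+\delta}$. Since $s\mapsto s^\delta$ is subadditive, $\Delta(x^{1+\delta})\le(1+\delta)yx^\delta$. Hence
\[
M'\le C+(1+\delta)\iint_{y\le x}K\,y\,x^\delta f(\der x)f(\der y).
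\]
Fix $t_0\ge1$ and a small $\theta>0$. Let $t\in[t_0,2t_0]$ and $Z=\theta L(t_0)$. Below, $o(1)$ denotes quantities that tend to zero with $\theta$, uniformly in $t_0$. We split the integral into three parts.

The region $y>\theta Z$ contributes at most $C(\theta Z)^{-\lambda}M_1^2$, by \eqref{eq:Kbound}. The region $y\le\theta Z$, $x\le Z$ contributes at most $CZ^\delta D_Z$, by \eqref{eq:chi}.

In the region $y\le\theta Z$, $x>Z$ we have $K=(1+o(1))c_*x^ay^{-\lambda}$ and $g_Z(y)=1+o(1)$. Let $m=\int_{y\le\theta Z}y^{1-\lambda}f(\der y)$, and let $M_\nu^>$ denote the moments of $f$ restricted to $x>Z$. This region contributes $(1+o(1))c_*mM_1^>$. On the other hand, \eqref{eq:chi} and the Cauchy--Schwarz inequality give
\[
D_Z\ge(1+o(1))c_*mM_a^>\ge(1+o(1))c_*m\,\frac{(M_1^>)^2}M .
\]
By Lemma~\ref{lem:small}, $M_1^>\ge(1+o(1))t$. Altogether,
\[
M'\le(1+\delta+o(1))\frac{D_Z}t\,M+CZ^\delta D_Z+C_\theta L(t_0)^{-\lambda}t_0^2+C .
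\]

By \eqref{eq:YD} and Lemma~\ref{lem:small},
\[
\int_{t_0}^{2t_0}D_Z\,\der t\lesssim t_0,\qquad\int_{t_0}^{2t_0}\frac{D_Z}t\,\der t\le\log2+\frac{Y_Z(t_0)}{t_0}=\log2+o(1).
\]
Since $3(1-\eps)-\lambda=1+\delta-\eps$, Gr\"onwall's lemma yields
\[
\sup_{[t_0,2t_0]}M\le2^{1+\delta+o(1)}\big(M(t_0)+C_\theta L(t_0)^{1+\delta-\eps}\big).
\]
When $t$ doubles, $L(t)^{1+\delta-\eps}$ is multiplied by $2^{(1+\delta-\eps)/(1-\eps)}$. This factor exceeds $2^{1+\delta}$ because $\eps>0$. We fix $\theta$ small enough and iterate over $t_0=2^n$.
\end{proof}

\subsection{Passage to the limit}

The measure $F^R$ satisfies \eqref{eq:weak} with the source $\eta^R$ given by $\la\eta^R,\varphi\ra=L(R)\la\eta,\varphi(\cdot/L(R))\ra$. Its mass is $t+M_1(f(0))/R$. For $t\ge1/R$ the two lemmas give
\begin{equation}\label{eq:unif}
\int_{x\le Z}xF^R\lesssim Z^{1-\eps},\qquad\int_{x\le Z}x^aF^R\lesssim Z^{a-\eps},\qquad M_{2-a}(F^R)\lesssim L(t)^{2-a-\eps}.
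\end{equation}
The second bound follows from the first by dyadic summation, since $a>\eps$. From \eqref{eq:unif} and $M_1^2\le M_aM_{2-a}$ we obtain
\begin{equation}\label{eq:Ma}
M_a(F^R(t))\approx L(t)^{a-\eps}.
\end{equation}

\begin{lemma}\label{lem:compact}
Every sequence $R_n\to\infty$ has a subsequence along which $F^{R_n}$ converges, in the sense of Theorem~\ref{thm:limit}, to a vaguely continuous $F$. The limit satisfies \eqref{eq:unif}, \eqref{eq:Ma} and $M_1(F(t))=t$. The measure $y^{1-\lambda}F(t,\der y)\der t$ is locally finite on $(0,\infty)\times[0,\infty)$. Finally, \eqref{eq:weakouter} holds for all $\varphi\in C_c^1([0,\infty))$ with $\varphi(0)=0$.
\end{lemma}

\begin{proof}
We work on a compact time interval $J\subset(0,\infty)$ and take $R$ large.

\textbf{Step 1: the small clusters.} By \eqref{eq:unif} and \eqref{eq:Ma} there is $Z_0>0$ such that
\begin{equation}\label{eq:Z0}
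\int_{x>2Z_0}x^aF^R(t,\der x)\ge c\qquad\text{for }t\in J .
\end{equation}
For $Z\le Z_0$, \eqref{eq:chi} then gives $-Q(\chi_{2Z},F^R)\gtrsim\int_{y\le Z}y^{1-\lambda}F^R$. Since \eqref{eq:YD} also holds for $F^R$,
\begin{equation}\label{eq:dust}
\int_s^t\int_{y\le Z}y^{1-\lambda}F^R(t',\der y)\,\der t'\lesssim t-s+Z^{1-\eps}\qquad\text{for }[s,t]\subset J .
\end{equation}

\textbf{Step 2: compactness.} Choose a continuous $\omega:(0,\infty)^2\to[0,1]$ with $\omega(x,y)+\omega(y,x)=1$ and $\omega=0$ for $y\ge2x$. For $\varphi$ as in the statement,
\[
Q(\varphi,F^R)=\iint G(x,y)\,F^R(\der x)\,y^{1-\lambda}F^R(\der y),\qquad G=\omega\,K\,y^{\lambda-1}\Delta\varphi .
\]
By \eqref{eq:kernel}, $G$ extends continuously to $(0,\infty)\times[0,\infty)$, with
\[
G(x,0)=c_*x^a\big(\varphi'(x)-\varphi'(0)\big).
\]
Moreover $|G|\lesssim\|\varphi'\|_\infty x^a$, and $G=0$ if $y/2$ lies to the right of the support of $\varphi$. With \eqref{eq:dust} we obtain, for every $Z\le Z_0$,
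\[
|\la F^R(t)-F^R(s),\varphi\ra|\le C_Z|t-s|+CZ^{1-\eps}.
\]
Hence the functions $\la F^R(\cdot),\varphi\ra$ are equicontinuous. A diagonal argument gives a vague limit $F$, locally uniformly in time. By \eqref{eq:unif}, the convergence extends to test functions in $\mathcal X$.

\textbf{Step 3: the limit equation.} By \eqref{eq:dust} we may assume that the measures $y^{1-\lambda}F^R(t,\der y)\der t$ converge vaguely on $(0,\infty)\times[0,\infty)$. Their limit has the form
\[
y^{1-\lambda}F(t,\der y)\der t+m(\der t)\,\delta_0(\der y),
\]
where $\delta_0$ is the Dirac mass at zero and $m\ge0$. The functions $\int G(x,y)F^R(t,\der x)$ converge locally uniformly in $(t,y)\in(0,\infty)\times[0,\infty)$, and $\la\eta^R,\varphi\ra\to\varphi'(0)$. Therefore, in the sense of distributions in time,
\begin{equation}\label{eq:defect}
\frac{\der}{\der t}\la F,\varphi\ra=\varphi'(0)+c_*\big\la F,x^a(\varphi'-\varphi'(0))\big\ra\,m+Q(\varphi,F).
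\end{equation}

Apply this to $\varphi_Z=Z\varphi(\cdot/Z)$, where $\varphi'(0)=1$, and let $Z\to0$. By \eqref{eq:unif}, $\la F,\varphi_Z\ra$ and $\la F,x^a\varphi_Z'\ra$ tend to zero uniformly on $J$. Also,
\[
\int_J|Q(\varphi_Z,F)|\,\der t\lesssim\int_J\int_{0<y\le CZ}y^{1-\lambda}F(t,\der y)\,\der t\to0 .
\]
We conclude that $c_*M_a(F)\,m(\der t)=\der t$. With this identity, \eqref{eq:defect} becomes \eqref{eq:weakouter}.
\end{proof}

\subsection{The minimal size and the clusters of order one}

\begin{lemma}[Minimal size]\label{lem:gap}
Let $F$ be a limit as in Lemma~\ref{lem:compact}, or an outer solution. Then $F(t,(0,\rho(t)))=0$, where
\begin{equation}\label{eq:rho}
\rho(t)^\delta=\delta\int_0^t\frac{\der s}{M_a(F(s))}\approx L(t)^\delta .
\end{equation}
\end{lemma}

\begin{proof}
The estimate in \eqref{eq:rho} follows from $M_a\approx L^{a-\eps}$. Fix $t_0>0$. Let $g\in C^1(\mathbb R)$ be non-increasing, positive on $(-\infty,0)$ and zero on $[0,\infty)$. For $t\ge t_0$ set
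\[
X(t)^\delta=\rho(t)^\delta-\rho(t_0)^\delta,\qquad\psi(t,x)=g\big(x^\delta-X(t)^\delta\big),\qquad W(t)=\la F(t),x\psi\ra .
\]
Then $W(t_0)=0$ and $\partial_t\psi+x^a\partial_x\psi/M_a=0$. Hence
\[
W'=\frac{\la F,x^a\psi\ra}{M_a}+Q(x\psi,F),\qquad\Delta(x\psi)\le0 .
\]
Suppose that the supports of $F(t)$ stay away from zero, locally uniformly in $t$. Then $W'\le CW$ on compact time intervals, so $W\equiv0$. The lemma follows by letting $t_0\to0$. This settles the case of outer solutions.

It remains to prove this support property for a limit $F$. We work on a compact interval $J$, and take $Z\le Z_0$ and $t_0,t\in J$ with $X(t)\le Z$. In $Q$ we keep only the pairs with $y<X(t)$ and $x>Z$. By \eqref{eq:Z0},
\[
-Q(x\psi,F)\ge c\la F,y^{1-\lambda}\psi\ra\ge cZ^{\delta-\lambda}\la F,y^a\psi\ra .
\]
Since $\lambda>\delta$, we can fix $Z$, depending only on $J$, so small that $W'\le0$. Thus $F(t,(0,X(t)))=0$ as long as $X(t)\le Z$. As $t_0$ and $J$ are arbitrary, the support property follows.
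\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Part 1 follows from Lemmas~\ref{lem:compact} and~\ref{lem:gap}. The bounds on $M(t):=M_a(f(t))$ are \eqref{eq:Ma} with $R=1$. Part 1 also shows that $M(s)/M(t)\to1$ as $t\to\infty$, uniformly for $|s-t|\le1$.

Fix $Z\ge1$. The identity \eqref{eq:weak} extends to bounded Borel functions supported in $[1,Z]$. On this interval we therefore have
\[
\partial_tf=\eta+\Gamma-Af,\qquad A(t,x)=\int K(x,y)f(t,\der y),
\]
where the gain term $\Gamma$ has total variation at most $Cf(t,[1,Z])^2$.

By Lemma~\ref{lem:small}, the contribution of any bounded set of sizes to $A$ and to $M$ stays bounded, while $M(t)\to\infty$. Hence \eqref{eq:kernel} gives
\[
A(t,x)=(1+o(1))\,c_*x^{-\lambda}M(t)\qquad\text{uniformly on }[1,Z].
\]
The quantity $n(t)=f(t,[1,Z])$ is bounded and satisfies $n'\le C-cMn$. Thus $n(t)\to0$, and $\Gamma\to0$ in total variation. Multiplying Duhamel's formula
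\[
f(t)=e^{-\int_{t-1}^tA}f(t-1)+\int_{t-1}^te^{-\int_s^tA}\,(\eta+\Gamma(s))\,\der s
\]
by $c_*M(t)$ and letting $t\to\infty$ completes the proof.
\end{proof}

\section{Uniqueness of outer solutions}\label{sec:unique}

In this section we assume in addition that $\gamma\le0$, and that $K$ is of class $C^2$ and satisfies \eqref{eq:smooth}.

If $F$ is an outer solution for $K$, then $\theta^{-1}F(\theta t)$ is an outer solution for $\theta^2K$. Uniqueness is therefore unaffected when $K$ is multiplied by a constant. We may thus assume that
\begin{equation}\label{eq:norm}
K(x,y)\ge2(xy)^{\gamma/2}\quad(x,y>0),\qquad K(x,y)\le k_0+k_1(x+y-2)\quad(x,y\ge1),
\end{equation}
for some $k_0\ge2k_1\ge0$. Set $\Lambda_0=(1-\eps)^{-1/\delta}$, and fix numbers
\begin{equation}\label{eq:rstar}
r_*\ge r_0\Lambda_0^{-\gamma}\Big(\frac{k_0}2+k_1(\Lambda_0-1)\Big),\qquad\Lambda\ge(1+r_*)^{1/\delta}.
\end{equation}
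Let $\PP$ be the set of probability measures on $[1,\infty)$ with mean $\Lambda$.

Next fix $\kappa\in[a,1)$ and put
\[
w(x)=x^{\kappa-2},\qquad T_{x,y}(z)=\min\{x,\,y,\,z,\,(x+y-z)_+\}.
\]
Note that $T_{x,y}(z)=\Delta\big((\cdot-z)_+\big)(x,y)$. Let $\alpha$ be a constant such that
\begin{equation}\label{eq:alpha}
\iint K(x,y)\Big(\int_1^\infty T_{x,y}\,w\,\der z\Big)q(\der x)q(\der y)\le\alpha\iint K\,q(\der x)q(\der y)\qquad\text{for all }q\in\PP .
\end{equation}
Write $K_x$ and $K_{xx}$ for the derivatives of $K(x,y)$ in $x$. For $x,y\ge1$, $b>0$ and $q\in\PP$ define
\begin{align*}
\mathcal T(x;b,q)&=b\,x^{a-1}\Big[\kappa-2+2a+\frac{a\delta\,x^{1-\kappa}}{M_a(q)}\int y^a\Big|\int_x^yw\Big|\,q(\der y)\Big],\\
\mathcal C(x,y)&=\frac1{w(x)}\Big[K\big(w(x+y)-w(x)\big)+\int_1^\infty\big|2K_x\mathbf 1_{(x,x+y)}+K_{xx}T_{x,y}\big|\,w\,\der z+\alpha|K_{xx}|\Big].
\end{align*}
These quantities measure the effects of transport and of collisions, respectively.

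We have $\int_1^\infty T_{x,y}w\,\der z\le\min\{x,y\}^\kappa/(\kappa(1-\kappa))$. Using \eqref{eq:smooth} and $\kappa\ge a$, and treating $y\le x$ and $y\ge x$ separately, we find that for $x,y\ge1$
\begin{equation}\label{eq:crude}
K\big(w(x)-w(x+y)\big)+|K_x|\int_x^{x+y}w+|K_{xx}|\Big(1+\int_1^\infty T_{x,y}w\Big)\le C\,y\,w(x).
\end{equation}

\begin{theorem}[Uniqueness criterion]\label{thm:criterion}
Suppose that
\begin{equation}\label{eq:crit}
\sup\Big\{\mathcal T(x;b,\tilde q)+I\int\mathcal C(x,y)\,q(\der y)\Big\}<\kappa-(1-\kappa)r_* ,
\end{equation}
where the supremum is taken over $x\ge1$, $b\in[\Lambda^\delta,\Lambda]$, $I\in[0,r_0\Lambda^{-\gamma}]$ and $q,\tilde q\in\PP$. Then there is exactly one outer solution.
\end{theorem}

\subsection{Shape and intensity of an outer solution}

For an outer solution $F$ let
\[
N=M_0(F),\qquad\ell=\frac tN,\qquad r=-\frac{tN'}N=\frac t{2N}\iint K\,F(\der x)F(\der y).
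\]
Thus $\ell$ is the mean size. Jensen's inequality gives $\ell^\delta\le M_{1+\delta}/M_1$, so that $\ell\lesssim L$.

\begin{lemma}\label{lem:apriori}
For all $t>0$ we have $t^2\ell^{\gamma-1}\le r_0$ and $r\le r_*$. Moreover, $F(t)$ is supported in $[\ell/\Lambda,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm} and Jensen's inequality, $N'\le-M_{\gamma/2}^2\le-t^\gamma N^{2-\gamma}$. Integrating gives $N^{\gamma-1}\ge t^{1+\gamma}/r_0$. This means that $\ell\ge\ell_*$, where $\ell_*^{1-\gamma}=t^2/r_0$.

Next, $M_a\le N\ell^a=t\ell^{-\delta}\le t\ell_*^{-\delta}$. Hence \eqref{eq:rho} gives $\rho^\delta\ge(1-\eps)\ell_*^\delta$, that is, $\rho\ge\rho_*:=\ell_*/\Lambda_0$. We apply the upper bound in \eqref{eq:norm} to $x/\rho_*$ and $y/\rho_*$, and use $N\le t/\ell_*$:
\[
r\le\frac{t\rho_*^\gamma}2\Big((k_0-2k_1)N+\frac{2k_1t}{\rho_*}\Big)\le\frac{t^2\rho_*^\gamma}{2\ell_*}\big(k_0+2k_1(\Lambda_0-1)\big)\le r_* .
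\]
Finally, $t\ell'=(1+r)\ell$, so $\xi=(\rho/\ell)^\delta$ satisfies
\[
t\xi'=\delta\Big(\frac t{M_a\ell^\delta}-(1+r)\xi\Big)\ge\delta\big(1-(1+r_*)\xi\big).
\]
Since $\xi\ge0$ for all $t>0$, integrating from an initial time that tends to zero gives $\xi\ge1/(1+r_*)$. The claim on the support now follows from Lemma~\ref{lem:gap}.
\end{proof}

Let $\sigma=\log t$. The \emph{shape} $p(\sigma)$ is the image of $F(t)/N$ under $x\mapsto\Lambda x/\ell$. The \emph{intensity} is $I(\sigma)=t^2\ell^{\gamma-1}\Lambda^{-\gamma}$. Together they determine $F$. By Lemma~\ref{lem:apriori} and $\ell\lesssim L$,
\begin{equation}\label{eq:ranges}
p\in\PP,\qquad c\le I\le r_0\Lambda^{-\gamma},\qquad b:=\frac\Lambda{M_a(p)}\in[\Lambda^\delta,\Lambda].
\end{equation}
In these variables $r=\frac I2\iint K\,p(\der x)p(\der y)$, and \eqref{eq:weakouter} becomes
\begin{align}
\frac{\der}{\der\sigma}\la p,\varphi\ra&=\la p,(bx^a-x)\varphi'\ra+r\la p,\varphi-x\varphi'\ra+I\,Q(\varphi,p),\label{eq:shape}\\
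\frac{\der}{\der\sigma}\log I&=(1-\gamma)(r_0-r).\label{eq:intensity}
\end{align}

\subsection{The contraction estimate}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\Phi$ be a self-similar profile, and let $F$ be any outer solution. We show that $F=F_\Phi$. The quantities associated with $F_\Phi$ carry a tilde. They do not depend on $\sigma$, and $\tilde r=r_0$ by \eqref{eq:intensity}. Put
\[
\tilde k=\frac12\iint K\,\tilde p(\der x)\tilde p(\der y)=\frac{r_0}{\tilde I}.
\]

\textbf{Step 1: a sign given by the profile equation.} For $z\ge1$ define
\[
B(z)=z\,\tilde p((z,\infty)),\qquad\overline T(z)=\frac1{2\tilde k}\iint K\,T_{x,y}(z)\,\tilde p(\der x)\tilde p(\der y).
\]
Let $\varphi$ be smooth on $[1,\infty)$, with $u:=\varphi''\in C_c^\infty((1,\infty))$. Put $\Omega=\la\tilde p,\varphi-x\varphi'\ra$ and $\Omega_1=\varphi(1)-\varphi'(1)$. For $x,y\ge1$ we have
\[
\Delta\varphi=-\Omega_1+\int_1^\infty T_{x,y}u\,\der z,\qquad\Omega=\Omega_1-\int_1^\infty Bu\,\der z .
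\]
Consequently,
\begin{equation}\label{eq:TB}
\Delta\varphi+\Omega=\int_1^\infty(T_{x,y}-B)u\,\der z,\qquad Q(\varphi,\tilde p)+\tilde k\Omega=\tilde k\int_1^\infty(\overline T-B)u\,\der z .
\end{equation}
Since $\la\tilde p,\tilde bx^a-x\ra=0$, the stationary form of \eqref{eq:shape} says that, for almost every $z>1$,
\begin{equation}\label{eq:sign}
r_0\big(\overline T(z)-B(z)\big)=\int_{(z,\infty)}(x-\tilde bx^a)\,\tilde p(\der x)\ge0 .
\end{equation}
The inequality holds because $x-\tilde bx^a$ has zero mean and changes sign once, from negative to positive. Set
\[
\beta_1=\int_1^\infty Bw\,\der z,\qquad\beta_2=\int_1^\infty|\overline T-B|\,w\,\der z .
\]
By \eqref{eq:sign} and \eqref{eq:alpha},
\begin{equation}\label{eq:beta}
\beta_1+\beta_2=\int_1^\infty\overline Tw\,\der z\le\alpha .
\end{equation}

\textbf{Step 2: the equation for the difference.} Let
\[
h=p-\tilde p,\qquad S=\frac{p+\tilde p}2\in\PP,\qquad H(\sigma,z)=\int(x-z)_+\,h(\sigma,\der x).
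\]
The function $H$ is bounded and Lipschitz in $z$. Since $M_0(h)=M_1(h)=0$, it vanishes for $z\le1$. Taylor's formula gives $\la h,\psi\ra=\int_1^\infty\psi''H\,\der z$ whenever $\psi\in C^2([1,\infty))$ and $\psi''\in L^1$.

With $A(x)=\int K(x,y)S(\der y)$ we have
\begin{equation}\label{eq:dr}
r-r_0=I\la h,A\ra+\tilde k(I-\tilde I),\qquad b-\tilde b=-\frac{b\,\la h,x^a\ra}{M_a(\tilde p)} .
\end{equation}
We subtract the equations \eqref{eq:shape} for $p$ and $\tilde p$, and use \eqref{eq:TB} and \eqref{eq:dr}. This gives
\[
\frac{\der}{\der\sigma}\la h,\varphi\ra=\la h,\mathcal L\varphi\ra+\tilde k(I-\tilde I)\int_1^\infty(\overline T-B)u\,\der z ,
\]
where, with $V=bx^a-(1+r)x$,
\[
\mathcal L\varphi=V\varphi'+r\varphi-bx^a\frac{\la\tilde p,y^a\varphi'\ra}{M_a(\tilde p)}+I\int K(x,y)\big(\Delta\varphi(x,y)+\Omega\big)S(\der y).
\]
Differentiating twice in $x$, we obtain
\[
(\mathcal L\varphi)''=Vu'+(2V'+r)u+I\int K\big(u(x+y)-u(x)\big)S(\der y)+\int_1^\infty P(x,z)u(z)\,\der z .
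\]
The kernel $P$ is defined by
\begin{align*}
\int_1^\infty P(x,z)u(z)\,\der z={}&-\frac{a\delta\,b\,x^{a-2}}{M_a(\tilde p)}\int y^a\Big(\int_y^xu\Big)\tilde p(\der y)\\
&+I\int\!\!\int_1^\infty\big(2K_x\mathbf 1_{(x,x+y)}+K_{xx}(T_{x,y}-B)\big)u\,\der z\,S(\der y).
\end{align*}
By \eqref{eq:crude}, $\int_1^\infty|P(x,z)|w(z)\,\der z\lesssim w(x)$. Therefore, in the sense of distributions on $\mathbb R\times(1,\infty)$,
\begin{align}\label{eq:H}
\partial_\sigma H={}&-\partial_z(VH)+(2V'+r)H+I\int\big(K(z-y,y)H(z-y)-K(z,y)H(z)\big)S(\der y)\notag\\
&+\int_1^\infty P(x,z)H(x)\,\der x+\tilde k(I-\tilde I)(\overline T-B),
\end{align}
where the term containing $H(z-y)$ is zero for $z-y\le1$.

\textbf{Step 3: the weighted estimate.} The right-hand side of \eqref{eq:H} is locally integrable. Hence $H\in W^{1,1}_{\rm loc}$ and $\partial_\sigma|H|=\operatorname{sign}(H)\,\partial_\sigma H$. Let $\|H\|=\int_1^\infty|H|w\,\der z$, which is bounded in $\sigma$ because $\kappa<1$.

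Multiply \eqref{eq:H} by $\operatorname{sign}(H)\,w(z)\,\chi(z/n)$, where $\chi$ is a smooth non-increasing cut-off equal to one near zero, and integrate. There is no boundary term at $z=1$, because $H(\sigma,1)=0$. In the gain term we use $\chi((x+y)/n)\le\chi(x/n)$. The term containing $\chi'$ tends to zero as $n\to\infty$, because $|V|\lesssim z$. Finally, we note that
\[
V\frac{w'}w+2V'+r=(\kappa-2+2a)\,b\,x^{a-1}-\kappa+(1-\kappa)r .
\]
Letting $n\to\infty$, we arrive at
\begin{align*}
\frac{\der}{\der\sigma}\|H\|\le{}&\int_1^\infty|H|\,w\,\Big(\mathcal T(x;b,\tilde p)-\kappa+(1-\kappa)r+I\int\mathcal C(x,y)S(\der y)\Big)\der x\\
&-(\alpha-\beta_1)\,I\int_1^\infty|H|\int|K_{xx}|\,S(\der y)\,\der x+\beta_2\tilde k|I-\tilde I| .
\end{align*}
We now use \eqref{eq:crit}, \eqref{eq:ranges}, \eqref{eq:beta} and $r\le r_*$. They give a constant $c_0>0$ such that
\begin{equation}\label{eq:Hest}
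\frac{\der}{\der\sigma}\|H\|\le-c_0\|H\|-\beta_2I\int_1^\infty|A''||H|\,\der x+\beta_2\tilde k|I-\tilde I| .
\end{equation}

\textbf{Step 4: the Lyapunov functional.} By \eqref{eq:intensity} and \eqref{eq:dr},
\begin{equation}\label{eq:Iest}
\frac1{1-\gamma}\frac{\der}{\der\sigma}\Big|\log\frac I{\tilde I}\Big|\le I\int_1^\infty|A''||H|\,\der x-\tilde k|I-\tilde I| .
\end{equation}
For $\theta>0$ set
\[
E=\|H\|+\frac{\beta_2+\theta}{1-\gamma}\Big|\log\frac I{\tilde I}\Big| .
\]
Since $|A''|\lesssim w$ by \eqref{eq:crude}, the estimates \eqref{eq:Hest} and \eqref{eq:Iest} give
\[
E'\le-(c_0-C\theta)\|H\|-\theta\tilde k|I-\tilde I| .
\]
We fix $\theta$ small. The intensity is bounded above and below, so $E'\le-cE$ and $E$ is bounded on $\mathbb R$. Hence $E(\sigma)\le Ce^{-c(\sigma-\sigma_0)}$ for all $\sigma_0<\sigma$. Letting $\sigma_0\to-\infty$ gives $E\equiv0$. Thus $p=\tilde p$ and $I=\tilde I$, which means that $F=F_\Phi$.
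\end{proof}

\section{Verification of the criterion}\label{sec:verify}

\subsection{General kernels with homogeneity close to $-1$}

\begin{proposition}\label{prop:near}
In case (ii) of Theorem~\ref{thm:conv}, condition \eqref{eq:crit} holds for the kernel $C_0K$, with $\kappa=(1+a)/2$ and suitable $r_*$, $\Lambda$, $\alpha$.
\end{proposition}

\begin{proof}
We may assume $\eps\le1/2$, so that $\gamma\le0$. All constants below depend only on $a$ and $C_0$.

The kernel $C_0K$ satisfies \eqref{eq:norm} with $k_0=2k_1=4C_0^2$. Taking equality in \eqref{eq:rstar}, we get $r_*=O(\eps)$ and $\Lambda=1+O(\eps)$, and also $I=O(\eps)$. For $x,y\ge1$ we have $C_0K\min\{x,y\}^\kappa\lesssim xy$, while $\iint C_0K\,q(\der x)q(\der y)\ge2\Lambda^\gamma$ for $q\in\PP$. So we can take $\alpha=O(1)$. By \eqref{eq:crude}, $I\int\mathcal C\,\der q=O(\eps)$.

Put $X=x^{-\delta/2}$ and $Y=y^{-\delta/2}$. Then
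\[
\mathcal T(x;b,q)=b\Big[\frac{5a-3}2X^2+\frac{2aX}{M_a(q)}\int y^a|X-Y|\,q(\der y)\Big].
\]
We have $|X-Y|\le(1-X)+(1-Y)$ and $y^a(1-Y)\le y-1$. Therefore
\[
\mathcal T\le-\frac{3-a}2X^2+2aX+O(\eps)\le\frac{2a^2}{3-a}+O(\eps).
\]
Since $2a^2/(3-a)<a<\kappa$, condition \eqref{eq:crit} holds when $\eps$ is small.
\end{proof}

\subsection{Diffusive kernels}

Let $0<\eps<a\le1/3$, and put $\mu=-\gamma=1-2\eps$. Then
\[
\tfrac13<\mu<1,\qquad\tfrac23<\lambda\le\tfrac43-2\eps .
\]
We normalize \eqref{eq:diff} by taking $k=1/2$, so that
\begin{equation}\label{eq:mono}
K(x,y)=\frac12\sum_{\nu\in\{-\lambda,\,-\mu,\,0,\,a\}}x^\nu y^{\gamma-\nu}.
\end{equation}
This kernel satisfies \eqref{eq:smooth}. We take $\kappa=2/3$, so that $w(x)=x^{-4/3}$.

The contribution of each monomial in \eqref{eq:mono} will be expressed through four functions of $\varrho=y/x$:
\begin{gather*}
j=1-(1+\varrho)^{-4/3},\qquad g_0=\int_0^1T_{1,\varrho}\,w\,\der z,\\
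g_1=\int_1^{1+\varrho}(1-T_{1,\varrho})\,w\,\der z,\qquad g_2=\int_1^{1+\varrho}T_{1,\varrho}\,w\,\der z .
\end{gather*}

\begin{lemma}\label{lem:g}
For all $\varrho>0$,
\[
g_0\le\tfrac32,\qquad g_1\le0.35,\qquad g_2\le3,\qquad g_1+\tfrac13g_2\le j,\qquad j\ge0.6\min\{1,\varrho\}.
\]
For $\varrho\le1$ we also have $g_0=\frac92\varrho^{2/3}-3\varrho$ and $g_1+\frac23g_2\le j$.
\end{lemma}

\begin{proof}
Let $v=(1+\varrho)^{-1/3}$. Then $j=1-v^4$ and $g_1+g_2=3(1-v)$, which gives $g_2\le3$. The function $j$ is concave and increasing, with $j(0)=0$ and $j(1)>0.6$. The claims on $g_0$ follow from $T_{1,\varrho}(z)=\min\{z,\varrho\}$ on $(0,1)$.

Let $\varrho\le1$. On $(1,1+\varrho)$ we have $1-T_{1,\varrho}=z-\varrho$ and $w\le1/z$. Hence
\[
g_1\le\varrho\big(1-\log(1+\varrho)\big)\le\frac{\varrho(2-\varrho)}{2+\varrho}\le6-4\sqrt2<0.35 .
\]
Moreover $\der g_2/\der\varrho=3(1-v)$, so that
\[
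\frac{\der}{\der\varrho}\Big(j-g_1-\frac23g_2\Big)=1-v-v^4\Big(1-\frac43v^3\Big).
\]
This derivative is non-negative, because
\[
v^4\Big(1-\frac43v^3\Big)\le\Big(v^3-\frac43v^6\Big)_+\le\frac{1-v^3}3\le1-v .
\]
The middle inequality follows from $(2v^3-1)^2\ge0$. Since $j$, $g_1$ and $g_2$ vanish at $\varrho=0$, we get $g_1+\frac23g_2\le j$.

Let $\varrho\ge1$. Then $g_1=\int_0^1z(\varrho+z)^{-4/3}\der z$. This is decreasing in $\varrho$, so $g_1\le0.35$. Also $g_1\le\frac12\varrho^{-4/3}\le2^{1/3}v^4$. As $v^3\le1/2$, we get $\frac23g_1\le v^4\le v-v^4$. Therefore $g_1+\frac13g_2=\frac23g_1+1-v\le j$.
\end{proof}

\begin{proposition}\label{prop:diff}
The kernel \eqref{eq:mono} satisfies \eqref{eq:crit} with
\[
\kappa=\tfrac23,\qquad r_*=\tfrac{15}8\eps,\qquad\Lambda=(1+r_*)^{3/2},\qquad\alpha=1.52 .
\]
\end{proposition}

\begin{proof}
Put $s=\Lambda^{1/3}=(1+r_*)^{1/2}\in[1,1.275]$ and $X=x^{-1/3}\in(0,1]$. The right-hand side of \eqref{eq:crit} equals $1-s^2/3$.

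\textbf{Step 1: the constants $r_*$ and $\Lambda$.} The lower bound in \eqref{eq:norm} is the arithmetic--geometric mean inequality. For $1\le x\le y$ and $Z=(y/x)^{1/3}$,
\[
K(x,y)\le\frac12(1+Z)(1+Z^{-2})=2+(Z-1)\frac{Z^2-2Z-1}{2Z^2}\le2+\frac{Z^3-1}{54}.
\]
Here we used $(Z-2)/(2Z)\le Z^2/54$, which is equivalent to $(Z-3)^2(Z+6)\ge0$. So \eqref{eq:norm} holds with $k_0=2$ and $k_1=1/54$.

Since $\delta\ge2/3$, we have $\Lambda_0\le(1-\eps)^{-3/2}<1.838$. The function $(1-\eps)^{-(5/2-3\eps)}$ is increasing on $[0,1/3]$, because its logarithmic derivative is at least $\frac32+3\log\frac23>0$. Hence
\[
r_0\Lambda_0^\mu\Big(1+\frac{\Lambda_0-1}{54}\Big)\le1.838\cdot1.016\,\eps<\frac{15}8\eps ,
\]
and \eqref{eq:rstar} holds.

Similarly, the function $r_0\Lambda^\mu/\eps=(1-\eps)^{-1}(1+\frac{15}8\eps)^{3(1-2\eps)/2}$ is increasing on $[0,1/3]$. Its logarithmic derivative is at least $1+\frac{15}{26}-3\log\frac{13}8>0$. Its value at $\eps=1/3$ is $\frac32\sqrt{13/8}<1.92$. Thus, in \eqref{eq:crit},
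\begin{equation}\label{eq:Ibound}
I\le1.92\,\eps\le0.64 .
\end{equation}

\textbf{Step 2: the constant $\alpha$.} We have
\[
\int_1^\infty T_{x,y}w\,\der z=\frac92\big(x^{2/3}+y^{2/3}-(x+y)^{2/3}\big)-\frac32\le\frac92(2-2^{2/3})(xy)^{1/3}-\frac32 .
\]
The inequality is the Cauchy--Schwarz inequality, since the expression in parentheses is a positive multiple of $\int_0^\infty(1-e^{-xz})(1-e^{-yz})z^{-5/3}\der z$.

For $q\in\PP$, the ratio $M_{\nu+1/3}/M_\nu$ is non-decreasing in $\nu$, by log-convexity of moments. Each monomial in \eqref{eq:mono} has one exponent $\nu\le1/3$ and one exponent $\nu'\le0$. For these,
\[
\frac{M_{\nu+1/3}\,M_{\nu'+1/3}}{M_\nu\,M_{\nu'}}\le\frac{M_{2/3}}{M_{1/3}}\cdot\frac{M_{1/3}}{M_0}\le\Lambda^{2/3}\le\frac{13}8 .
\]
As $\frac92(2-2^{2/3})\frac{13}8-\frac32<1.52$, condition \eqref{eq:alpha} holds.

\textbf{Step 3: the transport term.} With $Y=y^{-1/3}$ we have
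\[
\Big|\int_x^yw\Big|=3|X-Y|\le3(X+Y-2XY).
\]
Let $\overline Y=M_{a-1/3}(\tilde q)/M_a(\tilde q)$. By the monotonicity used in Step 2, $1/s\le\overline Y\le1$. Then
\[
\mathcal T\le b\,x^{a-1}\Big[-(1-3a)\Big(\frac43-a\Big)+3a\delta\,\overline Y\,\frac{1-2X}X\Big].
\]
If $X\le1/2$, we use $3a\delta\le2/3$, $b\le s^3$ and $x^{a-1}\le X^2$.

If $X\ge1/2$, then $0\le\overline Y(2X-1)/X\le1$. With $e=1-3a\in[0,1)$, the bracket is therefore at most $-\frac23(1+e)\overline Y(2X-1)/X$. We then use $b\ge s^2$, $x^{a-1}\ge2^{-e}X^2$ and $1+e\ge2^e$. The result is
\begin{equation}\label{eq:Tbound}
\mathcal T\le\begin{cases}\frac23s^3X(1-2X)&\text{if }X\le1/2,\\[2pt]-\frac23sX(2X-1)&\text{if }X\ge1/2.\end{cases}
\end{equation}

\textbf{Step 4: the collision term.} We apply the triangle inequality to the monomials in \eqref{eq:mono} and rescale $z$ by $x$. On $(0,1/x)$ we have $T_{1,\varrho}(z)=z$, so this interval contributes $\frac32X^2$ to $g_0$. On $(1,1+\varrho)$ we write
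\[
2\nu+\nu(\nu-1)T_{1,\varrho}=2\nu(1-T_{1,\varrho})+\nu(\nu+1)T_{1,\varrho}.
\]
Since $\alpha-\frac32=0.02$, we obtain $\mathcal C(x,y)\le\frac12\sum_\nu x^\nu y^{\gamma-\nu}\,\Gamma_\nu$, where
\[
\Gamma_\nu=-j+|\nu(\nu-1)|\,(g_0+0.02X^2)+2|\nu|\,g_1+|\nu(\nu+1)|\,g_2 .
\]

\emph{The negative exponents.} By Lemma~\ref{lem:g}, for $\nu>0$,
\[
\Gamma_{-\nu}\le\Theta(\nu):=1.52\,\nu(\nu+1)+0.35\,(2\nu-1)_++\big(3\nu(\nu-1)-1\big)_+ ,
\]
and $\Theta$ is increasing. For $\frac12\le\nu\le\frac54$ we have $\Theta(\nu)=1.52\nu^2+2.22\nu-0.35$.

On this interval, the cubic $\frac12(\frac43-\nu)\Theta(\nu)$ has its maximum, less than $0.645$, near $\nu=0.81$. For $\frac54\le\nu\le\frac43$ the same expression is less than $\frac14$. On the same interval, the cubic $\frac12(1-\nu)\Theta(\nu)$ has its maximum, less than $0.31$, near $\nu=0.61$. For $\nu\le\frac12$ this second expression equals $0.76\,\nu(1-\nu^2)\le0.285$. Hence
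\[
\eps\,\Theta(\lambda)\le\eps\,\Theta\big(\tfrac43-2\eps\big)\le0.645,\qquad\eps\,\Theta(\mu)\le0.31 .
\]
We also have $x^{-\lambda}\le X^2$, $x^{-\mu}\le X$ and $M_a(q)\le s$. By \eqref{eq:Ibound}, these two monomials contribute at most $0.62\,sX^2+0.3X$ to $I\int\mathcal C\,\der q$.

\emph{The exponents $a$ and $0$.} Their contribution to $\mathcal C$ is $\frac12y^{-\mu}(\varrho^{-a}\Gamma_a-j)$, and $\Gamma_a\le\Gamma_{1/3}$.

If $\varrho\ge1$, Lemma~\ref{lem:g} gives $\Gamma_{1/3}\le0.34+j/3$. Hence $\varrho^{-a}\Gamma_a-j\le0.34-\frac23j<0$.

If $\varrho\le1$, put $v=\varrho^{1/3}$. Then $X\le v$, because $y\ge1$. Lemma~\ref{lem:g} gives
\[
\Gamma_{1/3}\le\tfrac29(g_0+0.02v^2)-\tfrac13j\le1.005\,v^2-\tfrac{13}{15}v^3 .
\]
The last expression is non-negative, and $\varrho^{-a}\le1/v$. Therefore
\[
\varrho^{-a}\Gamma_a-j\le1.005\,v-\tfrac{13}{15}v^2-0.6\,v^3<0.23 ,
\]
the maximum of this cubic on $[0,1]$ being attained near $v=0.41$. By \eqref{eq:Ibound}, these two monomials contribute at most $0.64\cdot0.115<0.074$. Altogether,
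\begin{equation}\label{eq:Cbound}
I\int\mathcal C(x,y)\,q(\der y)\le0.62\,sX^2+0.3X+0.074 .
\end{equation}

\textbf{Step 5: conclusion.} Subtract the right-hand sides of \eqref{eq:Tbound} and \eqref{eq:Cbound} from $1-s^2/3$. We must show that the difference is bounded below by a positive constant.

For $X\le1/2$ the difference is decreasing in $s$. At $s=1.275$ it is at least
\[
1.97X^2-1.682X+0.384 .
\]
For $X\ge1/2$ the difference is concave in $s$. At $s=1$ and at $s=1.275$ it is at least
\[
0.71X^2-0.97X+0.59\qquad\text{and}\qquad0.909X^2-1.15X+0.384,
\]
respectively. These three quadratic polynomials have negative discriminants. This proves \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Theorem~\ref{thm:criterion} and Propositions~\ref{prop:near} and~\ref{prop:diff}, there is exactly one outer solution. A self-similar profile exists, and each profile $\Phi$ defines an outer solution $F_\Phi$. Hence the profile is unique, and $F_\Phi$ is the only outer solution.

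By Theorem~\ref{thm:limit}, the whole family $F^R$ then converges to $F_\Phi$ as $R\to\infty$. Evaluating at time one gives \eqref{eq:conv}. The choice $\varphi=x^a$ shows that
\[
t^{-\frac{\gamma+2\lambda-1}{1-\gamma}}M_a(f(t))\to M_a(\Phi).
\]
Together with the second part of Theorem~\ref{thm:limit}, this gives \eqref{eq:convinner}.
\end{proof}

\end{document}
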